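# How much random matrix theory does sketched PCA need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large data sets are often compressed by a random projection before their principal components are computed. Yang, Liu, Dobriban and Woodruff found the exact asymptotic accuracy of this procedure in the spiked model, using anisotropic local laws. We give a short, self-contained proof of their main theorem under the same assumptions. We reveal the noise one column at a time, and move a real spectral parameter at the speed that makes the resolvent an approximate martingale. The proof (1) quotes no theorem of random matrix theory, not even the Marchenko–Pastur law, and (2) uses no complex analysis, truncation or self-consistent equations. It also shows that (a) one formula describes signals above, at and below the threshold, (b) the same argument covers uniform sampling, Hadamard sketches and normalized CountSketch, and (c) for projections with i.i.d. entries, the limits are simple rational functions.

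## 1 Introduction

Principal component analysis (PCA) can be too expensive to run on a full data matrix $Y$. A common remedy is to multiply $Y$ by a random matrix $S$ with fewer rows, and to run PCA on the *sketch* $SY$. One then wants to know how much accuracy is lost.

Yang, Liu, Dobriban and Woodruff [1] answered this question for a low-rank signal plus noise with independent entries. Their main theorem concerns a uniformly random orthogonal projection. It gives the limits of the leading eigenvalues and of the angles between the true and sketched principal components. Their other theorems follow by adapting its proof.

The answer is simple, but the proof rests on local laws for separable covariance matrices [2, 3]. Is this machinery needed? Can one see directly where the formulas come from?

In this paper we prove the theorem from linear algebra and two classical martingale inequalities. We keep its full strength. The noise entries need only $4+\tau$ moments and may have different distributions, the signal vectors are arbitrary, and signals exactly at the threshold are included. The whole proof consists of three lemmas and one proposition (Appendix A), followed by a substitution (Appendix B). Appendices C and D treat other sketches and are not needed for the main theorem.

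### 1.1 Related work

The phase transition in spiked models goes back to [4]. Benaych-Georges and Nadakuditi [5] studied rectangular signal-plus-noise matrices by a reduction to $2\times2$ blocks, which [1] and we also use. Their result on subcritical singular vectors assumes a single spike. Feldman [6] treats several spikes, and Shmalo [7] a growing number. For deterministic signals in noise with independent entries, both quote isotropic laws. Romanov [8] analyzes the randomized SVD, a different algorithm.

One could also try to replace the local laws in [1] by a sharp norm bound [9, 10] and a limit theorem for bilinear forms of the resolvent [11, 12]. These results are stated for identically distributed entries or columns, and each has a substantial proof of its own. Recent work [13] obtains a local law from concentration of quadratic forms alone, through a flow and a comparison argument. Here the two inputs we need are proved in full, each by one recursion.

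Several ideas in these recursions are due to others. The barrier method was introduced by Batson, Spielman and Srivastava [14] and randomized in [15]. The closest work to Lemma A.2 is that of Chafaï and Tikhomirov [10], who reached the sharp spectral edge by giving the barrier extra "regularity shifts". Our lemma streamlines their argument. We place the barrier *before* seeing the next column, and give it an extra shift only when the potential is too steep. A single inequality then controls both the potential and the shifts.

Adding rank-one terms one at a time and following characteristics goes back to Marchenko and Pastur [16]. A martingale version for Wigner matrices appears in [17]. Lemma A.3 is a discrete version on the real axis, in which one scalar recursion gives all blocks of the linearized resolvent. Finally, counting outliers by inertia is standard [7, 18], and reading overlaps from atoms of a spectral measure is the viewpoint of Noiry [19].

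## 2 Sketching in PCA

We use the model of [1]. The $n\times p$ data matrix is
$$Y=\sum_{i=1}^k d_iw_iu_i^\top+X=WDU^\top+X .$$
The rank $k$ and the strengths $d_1>\dots>d_k>0$ are fixed. The matrices $W$ and $U$ are deterministic, with $W^\top W=U^\top U=I_k$. The entries of $X$ are real and independent, and for some constant $\tau>0$,
$$\mathbb E x_{ij}=0,\qquad \mathbb E x_{ij}^2=n^{-1},\qquad \mathbb E|\sqrt n\,x_{ij}|^{4+\tau}\le\tau^{-1}. \tag{2.1}$$
The $r\times n$ sketching matrix $S$ is independent of $X$. As $n\to\infty$, we assume $p/n\to\gamma\in(0,\infty)$ and $r/n\to\xi\in(0,1)$. Write
$$\widetilde Y=SY=VDU^\top+\widetilde X,\qquad V=SW,\qquad \widetilde X=SX .$$
Let $\widetilde\lambda_1\ge\dots\ge\widetilde\lambda_p$ be the eigenvalues of $\widetilde Y^\top\widetilde Y$, with orthonormal eigenvectors $\widetilde u_1,\dots,\widetilde u_p$.

We write $\operatorname{tr}_n=n^{-1}\operatorname{tr}$ for matrices of any size, and identify scalars with multiples of the identity. The symbol $\prec$ denotes the positive definite order. All limits of random quantities are in probability, and "whp" means with probability tending to one.

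### 2.1 Heuristics

This subsection is only motivation. Suppose $SS^\top=I_r$. Given $S$, the columns $y_1,\dots,y_p$ of $\widetilde X$ are independent with covariance $I_r/n$. Build $\widetilde X\widetilde X^\top=\sum_j y_jy_j^\top$ one term at a time. Let $R=(z-A)^{-1}$ be the resolvent of the current partial sum $A$, and put $m=\operatorname{tr}_nR$.

Adding a column $y$ changes $R$ by
$$\frac{Ryy^\top R}{1-y^\top Ry},\qquad\text{whose mean is about}\qquad \frac{R^2}{n(1-m)} .$$
Increasing $z$ by $1/(n(1-m))$ changes $R$ by about the opposite amount. If we do both at every step, then $R$ is nearly a martingale and $m$ stays nearly constant.

Start from $A=0$ and $z=\xi(1+\ell)$, so that $m\approx1/(1+\ell)$. After $p$ steps, $z$ has reached
$$\theta(\ell)=\xi(1+\ell)+\gamma(1+1/\ell).$$
Thus the resolvent of the noise at $\theta(\ell)$ should behave like the resolvent of the zero matrix at $\xi(1+\ell)$. The function $\theta$ turns out to map $d_i^2$ to the corresponding sample eigenvalue, and its minimum is the edge of the noise spectrum.

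### 2.2 Key takeaways

The following table compares the two proofs.

| Task | Tool in [1] | Tool here |
|---|---|---|
| Norm of the noise | Truncation and eigenvalue rigidity | One induction (Lemma A.2) |
| Resolvent of the noise | Anisotropic local law | One telescoping sum (Lemma A.3) |
| Outliers | Rouché's theorem | Signs of $2\times2$ determinants |
| Eigenvalues at the edge | Rigidity and interlacing | $\theta'=0$ at the threshold, and interlacing |
| Outlier eigenvectors | Contour integrals | A limit along the real axis |
| Eigenvectors at the edge | Local law near the edge | The same limit |

### 2.3 Details

Each sketch will come with a function $\theta$ and its minimizer $\ell_c$. We define
$$\lambda_+=\theta(\ell_c),\qquad \ell_i=\max(d_i^2,\ell_c),\qquad c^2(\ell)=\frac{(1+\ell)\,\theta'(\ell)}{\theta(\ell)}. \tag{2.2}$$
The proof has three steps.

1. Following the path above with $\ell=\ell_c$, we bound all the partial sums. In particular, $\|\widetilde X\|^2\le\lambda_++o(1)$.
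2. For $\ell>\ell_c$, the path therefore stays a fixed distance from the spectrum. Following it gives the resolvent of the noise at $\theta(\ell)$.
3. Adding the signal, we deduce that for $1\le i\le k$ and every deterministic unit vector $u=u^{(n)}\in\mathbb R^p$,
$$\widetilde\lambda_i\to\theta(\ell_i),\qquad \langle u,\widetilde u_i\rangle^2-c^2(\ell_i)\langle u,u_i\rangle^2\to0. \tag{2.3}$$

Since $c^2(\ell_c)=0$, formula (2.3) includes the critical and subcritical cases.

## 3 Types of random projections

### 3.1 Uniform orthogonal random projections

For orthogonal projections, the quantities above are
$$\theta(\ell)=(1+\ell)\Big(\xi+\frac\gamma\ell\Big),\qquad \ell_c=\sqrt{\gamma/\xi},\qquad c^2(\ell)=\frac{\xi-\gamma/\ell^2}{\xi+\gamma/\ell}. \tag{3.1}$$
Substituting them into (2.3) gives the main theorem of [1, Section 3.1]. We prove it in Appendix B.

**Theorem 3.1 (Uniform orthogonal random projection).** *In the model of Section 2, let $S$ be uniformly distributed over the $r\times n$ matrices with $SS^\top=I_r$. Fix $1\le i\le k$. If $d_i^2>\sqrt{\gamma/\xi}$, then*
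$$\widetilde\lambda_i\to(1+d_i^2)\Big(\xi+\frac{\gamma}{d_i^2}\Big),\qquad \langle u_j,\widetilde u_i\rangle^2\to\delta_{ij}\,\frac{\xi-\gamma/d_i^4}{\xi+\gamma/d_i^2}\quad(1\le j\le k).$$
*If $d_i^2\le\sqrt{\gamma/\xi}$, then $\widetilde\lambda_i\to(\sqrt\gamma+\sqrt\xi)^2$, and $\langle u,\widetilde u_i\rangle^2\to0$ for every deterministic unit vector $u$.*

The statement in [1] prints the threshold with $d_i$ in place of $d_i^2$. This is a misprint: the derivation preceding it has $d_i^2$, and the overlap formula changes sign at $d_i^2=\sqrt{\gamma/\xi}$.

The proof uses only the following properties of $S$, whose number of rows $\widehat r$ may be random:
$$SS^\top=I_{\widehat r},\qquad \widehat r/n\to\xi,\qquad \|SWa\|^2\to\xi\|a\|^2\quad\text{for each }a\in\mathbb R^k. \tag{3.2}$$

### 3.2 Projections with i.i.d. entries

When $S$ has i.i.d. entries, $\theta$ acquires one more factor:
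$$\theta(\ell)=(1+\ell)\Big(\xi+\frac\gamma\ell\Big)\Big(1+\frac\gamma\ell\Big),\qquad \theta'(\ell)=\xi-\frac{\gamma(1+\xi+\gamma)}{\ell^2}-\frac{2\gamma^2}{\ell^3}. \tag{3.3}$$
The derivative is increasing and has a unique positive zero $\ell_c$.

**Theorem 3.2 (Projection with i.i.d. entries).** *Suppose the entries of $S$ are i.i.d. and satisfy (2.1). Then (2.3) holds with $\theta$ given by (3.3).*

The proof is in Appendix C. In [1, Section 3.2], these limits are expressed through auxiliary Stieltjes transforms. Multiplying out (3.3) recovers the large-signal expansion of the eigenvalues given there.

### 3.3 Uniform sampling, Hadamard sampling and CountSketch

Let $E$ be an $n\times n$ diagonal matrix with independent Bernoulli$(r/n)$ entries. *Uniform sampling* takes $S=E$. *Hadamard sampling* takes $S=n^{-1/2}EH\Lambda$, where $H$ is a real Hadamard matrix and $\Lambda$ is diagonal with independent random signs.

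*Normalized CountSketch* sends each of the $n$ coordinates, with a random sign, to one of $r$ buckets. All choices are uniform and independent. It then divides the sum in each nonempty bucket by the square root of the bucket's size.

**Corollary 3.3 (Other orthogonal sketches).** *The conclusions of Theorem 3.1 hold for Hadamard sampling. If $\max_i\|w_i\|_\infty\to0$, they also hold for uniform sampling, and for normalized CountSketch with $\xi$ replaced by $\widehat\xi=\xi(1-e^{-1/\xi})$.*

Appendix D proves this by checking (3.2).

## 4 Discussion

Independence within a column of $X$ enters only through the moment bound (A.2). Hence our results hold for any noise with independent centered columns of covariance $I_n/n$ that satisfies this bound for some $q>2$.

Local laws give more than we prove, including rates of convergence and information at small spectral scales. None of this is part of Theorem 3.1. We also do not treat the extensions in [1] to a general noise covariance, to centered data, or to complex Hadamard matrices. The first would need a further idea, since the columns of the noise are then dependent.

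## Appendix A. The sketched spiked model

### A.1 The model

Let $Q$ be a matrix with $n$ columns and orthonormal rows, determined by $S$. For the main theorem, $Q=S$. Let $y_1,\dots,y_p$ be the columns of $Z=QX$, and put
$$A_j=\sum_{i\le j}y_iy_i^\top,\qquad \Delta_j(M)=y_j^\top My_j-\operatorname{tr}_nM .$$
Let $\mathcal F_j$ be generated by $S$ and the first $j$ columns of $X$. A sequence is *predictable* if its $j$-th term is $\mathcal F_{j-1}$-measurable.

Constants $C$, and those in $O(\cdot)$, do not depend on $n$ or $j$. We write $o(1)$ for a quantity tending to zero in probability. If it depends on $j$, this refers to its maximum absolute value over $j\le p$.

We use Doob's $L^2$ maximal inequality, and Burkholder's inequality [20] in the following form. For martingale differences $\zeta_a$ and $q\ge2$,
$$\Big\|\sum_a\zeta_a\Big\|_{L^q}^2\le C_q\sum_a\|\zeta_a\|_{L^q}^2. \tag{A.1}$$

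**Lemma A.1 (Concentration).** *Let $M_j$ be predictable symmetric matrices, $h_j$ predictable vectors, and $u\in\mathbb R^p$ a deterministic vector with $\|u\|\le C$.*

*(a) If $\max_j\|M_j\|_F\le C\sqrt n$ whp, then $\max_j|\Delta_j(M_j)|\to0$.*

*(b) If $\max_j\|M_j\|_F\le C$ whp, then $\max_j|\sum_{i\le j}\Delta_i(M_i)|\to0$.*

*(c) If $\max_j\|h_j\|\le C$ whp, then $\sum_ju(j)\,y_j^\top h_j\to0$.*

*Proof.* Let $x$ be $\sqrt n$ times a column of $X$, and let $q=2+\tau/2$. For a deterministic symmetric matrix $N$,
$$x^\top Nx-\operatorname{tr}N=\sum_a\Big[N_{aa}(x_a^2-1)+2x_a\sum_{b<a}N_{ab}x_b\Big].$$
Apply (A.1) to the outer sum, and then to the inner sum, which is independent of $x_a$. This gives the classical bound
$$\|x^\top Nx-\operatorname{tr}N\|_{L^q}\le C\|N\|_F. \tag{A.2}$$
The matrix $N=Q^\top M_jQ$ has the same trace and Frobenius norm as $M_j$. Hence, given $\mathcal F_{j-1}$, the variable $\Delta_j(M_j)$ has mean zero and $L^q$ norm at most $C\|M_j\|_F/n$.

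Replace each $M_j$ or $h_j$ by zero when it violates the assumed bound. This preserves predictability and whp changes nothing. Then (a) follows from Markov's inequality and a union bound, because $pn^{-q/2}\to0$. The martingale in (b) has variance $O(p/n^2)$, so Doob's inequality applies. The sum in (c) has orthogonal terms and second moment $O(1/n)$. ∎

### A.2 Resolvents and limiting laws

Throughout this subsection, fix $\ell>0$ and set
$$m=\frac1{1+\ell},\qquad \kappa=\frac1{1-m}=1+\frac1\ell .$$
Let $T$ be an $\mathcal F_0$-measurable symmetric matrix that is positive definite whp. For the main theorem, $T$ is just a number.

Recall the Sherman–Morrison formula. If $R\succ0$ and $\beta=y^\top Ry$, then $R^{-1}-yy^\top\succ0$ exactly when $\beta<1$. In that case its inverse $G$ satisfies
$$G=R+\frac{Ryy^\top R}{1-\beta},\qquad \frac1{1-\beta}=1+y^\top Gy. \tag{A.3}$$

**Lemma A.2 (The spectrum stays below the path).** *Suppose $\operatorname{tr}_nT^{-1}\le m+o(1)$. Then for each $\varepsilon>0$, whp*
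$$A_j\prec T+\kappa j/n+\varepsilon\qquad\text{for all }0\le j\le p .$$

*Proof.* Choose a constant $\eta>0$ so small that $m+3\eta<1$, and that $\kappa'=1/(1-m-3\eta)$ satisfies $(\kappa'-\kappa)p/n+\eta\le\varepsilon$. On the half-line of $s$ where $T+s-A_j\succ0$, define the potential
$$\phi_j(s)=\operatorname{tr}_n(T+s-A_j)^{-1}.$$
It is positive, decreasing and convex, and $-\phi_j'$ decreases continuously from $\infty$ to $0$. Let $\sigma_j$ be the point where $-\phi_{j-1}'=1/\eta$, and define
$$s_0=0,\qquad s_j=\max(s_{j-1}+\kappa'/n,\ \sigma_j),\qquad R_j=(T+s_j-A_{j-1})^{-1}.$$
The matrices $R_j$ are positive definite and predictable. Moreover,
$$\operatorname{tr}_nR_j^2=-\phi_{j-1}'(s_j)\le1/\eta,\quad\text{with equality if }s_j>s_{j-1}+\kappa'/n. \tag{A.4}$$
Thus $\|R_j\|_F\le\sqrt{n/\eta}$ and $\|R_j^2/n\|_F\le1/\eta$. By Lemma A.1, whp we have $T\succ0$ and, for all $j$,
$$\Delta_j(R_j)\le\eta,\qquad \mu_j:=\phi_0(0)+\frac{\kappa'}n\sum_{i\le j}\Delta_i(R_i^2)\le m+2\eta .$$
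On this event, we prove by induction that
$$A_j\prec T+s_j\qquad\text{and}\qquad \phi_j(s_j)+\frac{s_j-\kappa'j/n}{\eta}\le\mu_j. \tag{A.5}$$

The case $j=0$ is immediate. Assume (A.5) for $j-1$. Since $s_{j-1}\ge\kappa'(j-1)/n$, we have $\operatorname{tr}_nR_j\le\phi_{j-1}(s_{j-1})\le m+2\eta$. Therefore $y_j^\top R_jy_j\le m+3\eta<1$. By (A.3), $A_j\prec T+s_j$ and
$$\phi_j(s_j)-\phi_{j-1}(s_j)\le\frac{\kappa'}n\,y_j^\top R_j^2y_j .$$
By convexity and (A.4),
$$\phi_{j-1}(s_j)-\phi_{j-1}(s_{j-1})\le-(s_j-s_{j-1})\operatorname{tr}_nR_j^2=-\frac{\kappa'}n\operatorname{tr}_nR_j^2-\frac{s_j-s_{j-1}-\kappa'/n}{\eta}.$$
Adding these two inequalities to the induction hypothesis proves (A.5) for $j$.

Finally, $\phi_j(s_j)>0$ and $\mu_j<1$. So (A.5) gives $s_j\le\kappa'j/n+\eta\le\kappa j/n+\varepsilon$. ∎

**Lemma A.3 (The resolvent at the end of the path).** *Suppose $\operatorname{tr}_nT^{-1}\to m$. Suppose also that for some $\varepsilon>0$, whp*
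$$T+\kappa j/n-A_j\succeq\varepsilon\qquad\text{for all }0\le j\le p. \tag{A.6}$$
*Put $G_j=(T+\kappa j/n-A_j)^{-1}$. Then $\operatorname{tr}_nG_p\to m$. If $u$ is deterministic, $v$ is $\mathcal F_0$-measurable, and $\|u\|,\|v\|\le C$, then*
$$(v+Zu)^\top G_p(v+Zu)=v^\top T^{-1}v+\|u\|^2/\ell+o(1).$$

*Proof.* Define
$$R_j=(T+\kappa j/n-A_{j-1})^{-1},\qquad \beta_j=y_j^\top R_jy_j,\qquad \kappa_j=\frac1{1-\beta_j},\qquad b_j=v+\sum_{i\le j}u(i)y_i,$$
with undefined inverses set to zero. The $R_j$ are predictable. Lemma A.2 with $T=2$ and $\ell=1$ shows that $\|Z\|\le C$ whp. We work on the event where this bound and (A.6) hold. There $y_j$, $b_j$, $R_j$ and $G_j$ are uniformly bounded in norm, and by (A.3) so is $\kappa_j$. The resolvent identity and (A.3) give
$$R_j=G_{j-1}-\frac\kappa nR_j^2+O(n^{-2}),\qquad G_j=R_j+\kappa_jR_jy_jy_j^\top R_j, \tag{A.7}$$
where the error is in operator norm.

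**Step 1: The trace.** Let $e_j=|\operatorname{tr}_nG_j-m|$. By Lemma A.1(a), $\beta_j=\operatorname{tr}_nG_{j-1}+o(1)$. Hence
$$|\kappa_j-\kappa|=\kappa\kappa_j|\beta_j-m|\le Ce_{j-1}+o(1).$$
Taking traces in (A.7) gives
$$n(\operatorname{tr}_nG_j-\operatorname{tr}_nG_{j-1})=(\kappa_j-\kappa)\,y_j^\top R_j^2y_j+\kappa\Delta_j(R_j^2)+O(1/n).$$
Using Lemma A.1(a) again, we get $e_j\le(1+C/n)e_{j-1}+o(1)/n$. Since $e_0\to0$ and $p=O(n)$, iteration gives $\max_je_j\to0$. It follows that $\max_j|\kappa_j-\kappa|\to0$ as well.

**Step 2: The quadratic form.** Let $F_j=b_j^\top G_jb_j$, $h_j=R_jb_{j-1}$ and $\alpha_j=y_j^\top h_j$. The $h_j$ are predictable and bounded. By (A.7) and the identity $\kappa_j(1-\beta_j)=1$,
$$\begin{aligned}F_j&=b_{j-1}^\top R_jb_{j-1}+2u(j)\alpha_j+u(j)^2\beta_j+\kappa_j\big(\alpha_j+u(j)\beta_j\big)^2\\&=F_{j-1}-\frac\kappa n\|h_j\|^2+\kappa_j\big(u(j)+\alpha_j\big)^2-u(j)^2+O(n^{-2}).\end{aligned} \tag{A.8}$$
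Lemma A.1(b) with $M_j=h_jh_j^\top$, together with Lemma A.1(c), gives
$$\sum_j\big(u(j)+\alpha_j\big)^2=\|u\|^2+\frac1n\sum_j\|h_j\|^2+o(1).$$
This sum is bounded whp. So when we sum (A.8) over $j$, replacing $\kappa_j$ by $\kappa$ costs $o(1)$. The terms in $\|h_j\|^2$ then cancel, leaving $F_p-F_0=(\kappa-1)\|u\|^2+o(1)$. This is the claim. ∎

### A.3 The spiked eigenvalues and eigenvectors

We now add the signal.

**Proposition A.4 (From noise to spikes).** *Let $\ell_c>0$, and let $\theta:[\ell_c,\infty)\to(0,\infty)$ be continuously differentiable and strictly increasing, with $\theta'(\ell_c)=0$. Use the notation (2.2). Suppose that $S$ has at most $n$ rows and that the following hold.*

*(i) $\|S\|\le C_0$ whp for a constant $C_0$, and $\|\widetilde X\|^2\le\lambda_++o(1)$.*

*(ii) For each $\ell>\ell_c$, each $a\in\mathbb R^k$ and each deterministic $u\in\mathbb R^p$ of bounded norm, the matrix $G=(\theta(\ell)-\widetilde X\widetilde X^\top)^{-1}$ satisfies*
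$$\operatorname{tr}_nS^\top GS\to\frac1{1+\ell},\qquad (Va+\widetilde Xu)^\top G(Va+\widetilde Xu)=\frac{\|a\|^2}{1+\ell}+\frac{\|u\|^2}{\ell}+o(1).$$
*Then (2.3) holds.*

*Proof.* Fix a deterministic unit vector $u$. Choose a unit vector $u_{k+1}$ orthogonal to $u_1,\dots,u_k$ such that $u$ lies in the range of $\bar U=(u_1,\dots,u_{k+1})$. Set $d_{k+1}=0$ and $\ell_{k+1}=\ell_c$. Let $\bar D$ be $D$ with a zero column appended.

**Step 1: Reduction to $2\times2$ blocks.** Take $\ell>\ell_c$ different from every $d_j^2$, and let $z=\theta(\ell)$. Define
$$L=\begin{pmatrix}z&-\widetilde X\\-\widetilde X^\top&I_p\end{pmatrix},\quad \widetilde L=\begin{pmatrix}z&-\widetilde Y\\-\widetilde Y^\top&I_p\end{pmatrix},\quad J=\begin{pmatrix}V&0\\0&\bar U\end{pmatrix},\quad \mathcal D=\begin{pmatrix}0&\bar D\\\bar D^\top&0\end{pmatrix},$$
so that $\widetilde L=L-J\mathcal DJ^\top$. By (i), $L\succ0$ whp. By block inversion, the quadratic form of $L^{-1}$ at $(v,x)$ is $\|x\|^2+(v+\widetilde Xx)^\top G(v+\widetilde Xx)$. Hence (ii) and polarization give
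$$K:=J^\top L^{-1}J\to\operatorname{diag}\Big(\frac1{1+\ell}I_k,\ \frac{1+\ell}{\ell}I_{k+1}\Big).$$
After reordering coordinates, $M:=K^{-1}-\mathcal D$ therefore converges to the direct sum of the scalar $\ell/(1+\ell)$ and the blocks
$$\begin{pmatrix}1+\ell&-d_j\\-d_j&\ell/(1+\ell)\end{pmatrix},\qquad1\le j\le k.$$
The $j$-th block has positive trace and determinant $\ell-d_j^2\ne0$. In particular, $M$ is invertible whp.

The matrix $P=L^{-1}JK^{-1}$ satisfies $J^\top P=I$ and $\widetilde LP=JM$. So every vector can be written uniquely as $Pb+x$ with $J^\top x=0$, and
$$(Pb+x)^\top\widetilde L(Pb+x)=b^\top Mb+x^\top Lx .$$
Thus whp $\widetilde L$ is invertible and has as many negative eigenvalues as $M$. Moreover, $J^\top\widetilde L^{-1}J=J^\top PM^{-1}=M^{-1}$.

By Schur complements, $\widetilde L$ also has as many negative eigenvalues as $z-\widetilde Y\widetilde Y^\top$, and the lower right block of $\widetilde L^{-1}$ is $z(z-\widetilde Y^\top\widetilde Y)^{-1}$. Counting the negative eigenvalues of the limiting blocks gives
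$$\#\{t:\widetilde\lambda_t>\theta(\ell)\}=\#\{j:d_j^2>\ell\}\quad\text{whp}. \tag{A.9}$$
Inverting the blocks gives
$$\sum_{t=1}^p\frac{\langle u,\widetilde u_t\rangle^2}{\theta(\ell)-\widetilde\lambda_t}=\frac{1+\ell}{\theta(\ell)}\sum_{j=1}^{k+1}\frac{\langle u,u_j\rangle^2}{\ell-d_j^2}+o(1). \tag{A.10}$$

**Step 2: Eigenvalues.** Taking $\ell$ just above $\ell_i$ in (A.9) gives $\widetilde\lambda_i\le\theta(\ell_i)+o(1)$ for $i\le k+1$. If $\ell_i>\ell_c$, taking $\ell$ just below $\ell_i$ gives the matching lower bound. For the remaining $i\le k$, it suffices to show that $\widetilde\lambda_k\ge\lambda_+-o(1)$.

Fix $\varepsilon>0$, and let $G,G'$ be the resolvents in (ii) for $\ell'>\ell>\ell_c$. The resolvent identity gives
$$\operatorname{tr}_nS^\top GG'S\to\frac1{(1+\ell)(1+\ell')}\cdot\frac{\ell'-\ell}{\theta(\ell')-\theta(\ell)} .$$
Since $\theta'(\ell_c)=0$, we can fix $\ell,\ell'$ so that this limit exceeds $C_0^2/\varepsilon^2$.

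Consider the event $\widetilde\lambda_k\le\lambda_+-\varepsilon$. As $\widetilde Y-\widetilde X$ has rank at most $k$, Weyl's inequality for singular values shows that on this event at most $2k$ eigenvalues of $\widetilde X\widetilde X^\top$ exceed $\lambda_+-\varepsilon$. By (i), these contribute $o(1)$ to $\operatorname{tr}_nGG'$. The others contribute at most $\varepsilon^{-2}$. So on this event $\operatorname{tr}_nS^\top GG'S\le C_0^2/\varepsilon^2+o(1)$, and its probability must tend to zero.

**Step 3: Eigenvectors.** Fix $i\le k$. Choose $g>0$ so that the distinct values among $\theta(\ell_1),\dots,\theta(\ell_{k+1})$ are at least $3g$ apart. Take $\ell>\ell_i$ with $\eta:=\theta(\ell)-\theta(\ell_i)<g$, and multiply (A.10) by $\eta$.

Consider the right side first. As $\ell\downarrow\ell_i$, the ratio $\eta/(\ell-d_j^2)$ tends to $\theta'(\ell_i)$ if $d_j^2=\ell_i$, and to zero otherwise. Because $\theta'(\ell_c)=0$, the limit equals $\delta_{ij}\theta'(\ell_i)$ in every case. Hence the right side is within $\delta(\ell)+o(1)$ of $c^2(\ell_i)\langle u,u_i\rangle^2$, where $\delta(\ell)$ does not depend on $n$ and tends to zero as $\ell\downarrow\ell_i$.

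On the left side, the term $t=i$ is $\langle u,\widetilde u_i\rangle^2+o(1)$ by Step 2. The terms with $|\theta(\ell)-\widetilde\lambda_t|\ge g$ have total absolute value at most $\eta/g$. If $\ell_i>\ell_c$, then whp these are all the other terms, so
$$\big|\langle u,\widetilde u_i\rangle^2-c^2(\ell_i)\langle u,u_i\rangle^2\big|\le\delta(\ell)+\eta/g+o(1).$$
If $\ell_i=\ell_c$, then whp they include all the negative terms. This gives the same inequality, since now $c^2(\ell_i)=0$ and only an upper bound is needed. Letting $n\to\infty$ and then $\ell\downarrow\ell_i$ proves (2.3). ∎

## Appendix B. Proof of Theorem 3.1

A uniform orthogonal projection satisfies (3.2). Indeed, for a unit vector $w$, the variable $\|Sw\|^2$ has the law of $\sum_{i\le r}g_i^2/\sum_{i\le n}g_i^2$ with independent standard Gaussians $g_i$. This ratio tends to $\xi$.

Now let $S$ be any sketch satisfying (3.2). We check the hypotheses of Proposition A.4 for the function $\theta$ in (3.1). Take $Q=S$, so that $Z=\widetilde X$. For $\ell\ge\ell_c$, put
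$$T_\ell=\theta(\ell)-(1+1/\ell)\,p/n .$$
This number tends to $\xi(1+\ell)$. Viewed as an $\widehat r\times\widehat r$ matrix, it therefore satisfies $\operatorname{tr}_nT_\ell^{-1}\to1/(1+\ell)$.

Lemma A.2 at $\ell_c$ shows that for each $\varepsilon>0$, whp
$$A_j\prec\lambda_+-(1+1/\ell_c)(p-j)/n+\varepsilon\qquad\text{for all }j\le p. \tag{B.1}$$
The case $j=p$ gives (i). For $\ell>\ell_c$, we have $1/\ell<1/\ell_c$, so (B.1) implies
$$T_\ell+(1+1/\ell)j/n-A_j\succeq\theta(\ell)-\lambda_+-\varepsilon. \tag{B.2}$$
For small $\varepsilon$ the right side is positive, so Lemma A.3 applies. Its final resolvent is $G_p=(\theta(\ell)-\widetilde X\widetilde X^\top)^{-1}$. For $v=Va$, condition (3.2) gives $v^\top T_\ell^{-1}v\to\|a\|^2/(1+\ell)$. Since $\operatorname{tr}_nS^\top G_pS=\operatorname{tr}_nG_p$, the lemma yields (ii).

Proposition A.4 now gives (2.3), which contains the theorem. ∎

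## Appendix C. Proof of Theorem 3.2

First we regard $S$ itself as sketched noise. It is the product of $(I_r\ \ 0)$ and an $n\times n$ matrix satisfying (2.1). So statements (i) and (ii), proved in Appendix B, apply to it with aspect ratio $1$ and $a=0$. For $t>\xi^{-1/2}$ and $\omega=(1+t)(\xi+1/t)$, they show that $\omega-\|S\|^2$ is whp bounded below by a positive constant. They also show that $N=S^\top(\omega-SS^\top)^{-1}S$ satisfies
$$\operatorname{tr}_nN=\omega\operatorname{tr}_n(\omega-SS^\top)^{-1}-\frac rn\to\frac1t,\qquad (Wa)^\top N(Wa)\to\frac{\|a\|^2}t. \tag{C.1}$$

Both $N$ and $\widetilde Y^\top\widetilde Y$ depend on $S$ only through $S^\top S$. By the singular value decomposition, we may thus replace $S$ by $B^{1/2}Q$, where $B\succ0$ and $Q$ has orthonormal rows. Then $N=Q^\top(\omega B^{-1}-1)^{-1}Q$.

Let $\ell\ge\ell_c$. By (3.3), $\xi\ell_c^2>\gamma^2$, so we may take $t=\ell/\gamma$. With $\kappa=1+1/\ell$, we have $\theta(\ell)=\gamma\kappa\omega$. Put
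$$T_\ell=\theta(\ell)B^{-1}-\kappa p/n=\gamma\kappa(\omega B^{-1}-1)+\kappa(\gamma-p/n).$$
Whp, $\omega B^{-1}-1$ is bounded below by a positive constant. Hence $\|Q^\top T_\ell^{-1}Q-N/(\gamma\kappa)\|\to0$. As $\gamma\kappa t=1+\ell$, (C.1) gives
$$\operatorname{tr}_nT_\ell^{-1}\to\frac1{1+\ell},\qquad (QWa)^\top T_\ell^{-1}(QWa)\to\frac{\|a\|^2}{1+\ell}.$$

Lemma A.2 now gives (B.1) with $\lambda_+B^{-1}$ in place of $\lambda_+$. At $j=p$ this reads $\widetilde X\widetilde X^\top\prec\lambda_++\varepsilon B$, which proves (i). The right side of (B.2) becomes $(\theta(\ell)-\lambda_+)B^{-1}-\varepsilon$. Since $\|B\|\le C$ whp, (A.6) holds for $\ell>\ell_c$. Finally, $G_p=B^{1/2}GB^{1/2}$, so Lemma A.3 with $v=QWa$ gives (ii). Proposition A.4 completes the proof. ∎

## Appendix D. Proof of Corollary 3.3

Deleting zero rows of $S$ does not change $\widetilde Y^\top\widetilde Y$. In all three cases it leaves $\widehat r$ orthonormal rows. By Appendix B, it remains to check the two limits in (3.2). Let $w=Wa$ with $\|a\|=1$.

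**Uniform and Hadamard sampling.** Here $\widehat r$ is binomial, so $\widehat r/n\to\xi$. The variable $\|Ew\|^2$ has mean $r/n$ and variance at most $\sum_jw(j)^4\le\|w\|_\infty^2$. This settles uniform sampling. For Hadamard sampling, condition on $\Lambda$ and use the unit vector $w'=n^{-1/2}H\Lambda w$ instead. Each coordinate of $w'$ is a Rademacher sum of variance $1/n$, so $\mathbb E\sum_jw'(j)^4\le3/n$.

**CountSketch.** The number of nonempty buckets has mean $r(1-(1-1/r)^n)$. It changes by at most one when a single coordinate is moved, so $\operatorname{Var}\widehat r\le n$ by the Efron–Stein inequality. Hence $\widehat r/n\to\widehat\xi$.

Let $t_j$ be the reciprocal of the size of the bucket containing $j$. Then $\|Sw\|^2$ equals $\sum_jt_jw(j)^2$ plus signed cross terms from pairs in the same bucket. Averaging over the signs shows that the sum of the cross terms has second moment at most $2/r$.

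The $t_j$ lie in $(0,1]$, are exchangeable, and sum to $\widehat r$. So each has mean $\mathbb E\widehat r/n$, and their common covariance is at most $\operatorname{Var}\widehat r/(n(n-1))\le1/(n-1)$. Therefore $\sum_jt_jw(j)^2$ has mean tending to $\widehat\xi$ and variance at most $\|w\|_\infty^2+1/(n-1)$. Thus $\|Sw\|^2\to\widehat\xi$. ∎
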